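\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\sI}{\mathsf I}
\newcommand{\sE}{\mathsf E}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sR}{\mathsf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sX}{\mathsf X}

\title{How far beyond five do real flow roots go?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacobsen and Salas showed, by a very large transfer-matrix computation on
generalised Petersen graphs, that real flow roots of cubic graphs accumulate at
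$Q=5$ from both sides, and also at a point $Q\approx5.235$. We give a short
proof of these facts that needs no computer. It shows that the real flow roots
of 3-connected cubic graphs are dense in $[4,4+2\sqrt2\,]$, and so disproves the
Jacobsen--Salas conjecture that bridgeless graphs have no flow roots in
$[6,\infty)$. The idea is to sum the flow polynomials of all cubic graphs on $2n$
vertices. An Airy integral shows that, for non-integer $Q$ in this range and
large $n$, the sum has the sign of $(-1)^{n+1}\sin\pi Q$. Our graphs are not
explicit, and we do not recover the assertion that generalised Petersen graphs
themselves have such roots.
\end{abstract}

\section{Introduction}\label{sec.intro}

The chromatic polynomial of a loopless planar graph is positive at $Q=4$ by the
four-colour theorem, and on $[5,\infty)$ by a theorem of Birkhoff and Lewis
\cite{BL}. The first statement holds with no room to spare: Royle \cite{Royle}
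found planar graphs whose real chromatic roots tend to $4$.

The dual notion is the \emph{flow polynomial} $\Phi_G(Q)$, which at a positive
integer $Q$ counts the nowhere zero $\mathbb Z_Q$-flows of a graph $G$, planar or
not. Its zeros, for bridgeless $G$, are called \emph{flow roots}. Tutte
\cite{Tutte} conjectured that $5$ is never a flow root, and Seymour \cite{Seymour}
proved that $6$ never is. For real $Q$, Welsh conjectured that there are no flow
roots above $4$ (see \cite{Dong}). Haggard, Pearce and Royle \cite{HPR} found a
counterexample among the generalised Petersen graphs $G(m,k)$, which are cubic
graphs on $2m$ vertices, and proposed instead:

\begin{conjecture}[Haggard--Pearce--Royle \cite{HPR}]\label{conj.HPR}
No bridgeless graph has a flow root in $[5,\infty)$.
\end{conjecture}

This was refuted in turn.

\begin{theorem}[Jacobsen--Salas \cite{JS}]\label{theo.JS}
\mbox{}
\begin{itemize}
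\item[(a)] For each of the families $G(6n,6)$ and $G(7n,7)$, the point $5$ is an
isolated accumulation point of real flow roots. There are roots tending to $5$
from below for $G(6n,6)$ and for $G(7n,7)$ with $n$ even, and from above for
$G(7n,7)$ with $n$ odd.
\item[(b)] The graph $G(119,7)$ has flow roots within $10^{-5}$ of $5.00002$ and
of $5.16534$. For odd $n$, real flow roots of $G(7n,7)$ tend from below to a
point $Q_c(7)\approx5.235261$.
\end{itemize}
\end{theorem}

The proof in \cite{JS} decomposes a transfer matrix by the representation theory
of the partition algebra, and then treats by computer blocks of dimension up to
$11\,816$. The polynomial of $G(119,7)$ took about thirty years of processor time.
We know of no other proof that a real flow root larger than $5$ exists; see
\cite[Section~7]{Dong} for a survey. The same paper moved the conjectured bound
once more:

\begin{conjecture}[Jacobsen--Salas \cite{JS}]\label{conj.JS}
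No bridgeless graph has a flow root in $[6,\infty)$.
\end{conjecture}

Put $Q_*=4+2\sqrt2=6.828\ldots$\,. We prove two theorems.

\begin{theorem}\label{theo.1}
Fix $Q_0\in(4,Q_*)$ and any sequence of signs $\epsilon_m=\pm1$. There are simple
3-connected cubic graphs $H_m$ on $2m$ vertices, defined for all large $m$, such
that:
\begin{itemize}
\item[(a)] $Q_0$ is an isolated accumulation point of the real flow roots of the
family $H_m$;
\item[(b)] $H_m$ has a real flow root $Q_m$, where $Q_m\to Q_0$ and
$\epsilon_m(Q_m-Q_0)>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{theo.2}
Let $K\subset(4,\infty)$ be a compact interval, and let $a<b$ be points of $K$ with
$a<Q_*$. For every large $m$, some simple 3-connected cubic graph on $2m$
vertices has a flow root in $(a,b)$ and none in $K\setminus(a,b)$. In particular,
real flow roots are dense in $[4,Q_*]$, and Conjectures~\ref{conj.HPR}
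and~\ref{conj.JS} are false.
\end{theorem}

\noindent{\bf Remarks.}
1. Take $Q_0=5$ and $\epsilon_m=(-1)^{m+1}$. Then Theorem~\ref{theo.1} gives
every clause of Theorem~\ref{theo.JS}(a), with $H_{nk}$ in place of $G(nk,k)$.
The choice $Q_0=Q_c(7)$, $\epsilon_m=-1$ gives a family with the accumulation
point of Theorem~\ref{theo.JS}(b). Two graphs from Theorem~\ref{theo.2}, joined as
in (F3) below, give one bridgeless cubic graph with roots within $10^{-5}$ of both
$5.00002$ and $5.16534$.

2. In one respect we fall short of Theorem~\ref{theo.JS} as it is stated. We prove
nothing about the particular graphs $G(6n,6)$, $G(7n,7)$ and $G(119,7)$, for which
the computation in \cite{JS} is still needed. Our graphs come from an averaging
argument, and do not form a recursive family. What we reprove, and strengthen, is
all that Theorem~\ref{theo.JS} says about the location of real flow roots of cubic
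graphs.

\medskip

The proof has two steps. We first find a cubic graph with $\Phi_G(Q)<0$, by showing
that a sum of flow polynomials is negative. We then insert strips of width two
into this graph, in order to make the polynomial positive outside a prescribed
interval.

Both steps use known ideas. Spin models on random cubic graphs were treated as
Feynman expansions in \cite{BCP,JP}, and our sum is a perturbative coefficient of
the zero-dimensional cubic Potts field theory. The closest precedent for the
first step is due to Houghton, Reeve and Wallace \cite{HRW}. They found that the
high orders of the cubic Potts theory oscillate in the percolation limit $Q\to1$,
and Carlucci \cite{Carlucci} extended their technique to other numbers of states.
Extracting high orders from a dispersion relation is the method of Bender and Wu
\cite{BW}. The special role of integer $Q$ for non-planar graphs was emphasised in
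\cite{JS2}. The passage from one negative value to a dense set of roots, by edge
substitutions, goes back to Thomassen \cite{Thomassen}; see also \cite{GJ,PT}. To
keep the graphs cubic we use the local relations of the chromatic algebra
\cite{FK,AK}. We assume no result from these papers. Beyond textbook analysis and
graph theory, we use only the standard facts (F1)--(F3) and (A1)--(A4) below.

Section~\ref{sec.flow} introduces the sum, and Section~\ref{sec.airy} finds its
sign. Section~\ref{sec.strips} constructs the strips, and Section~\ref{sec.zeros}
proves the two theorems. One contour estimate is deferred to
Appendix~\ref{sec.app}.

\section{Flow polynomial}\label{sec.flow}

Graphs may have loops and multiple edges. For $G=(V,E)$ we have
\begin{equation}\label{eq.def}
\Phi_G(Q)=\sum_{A\subseteq E}(-1)^{|E|-|A|}\,Q^{|A|-|V|+k(A)},
\end{equation}
where $k(A)$ counts the components of $(V,A)$. We use the following elementary
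properties \cite[Sections~1--2]{Dong}.
\begin{itemize}
\item[(F1)] $\Phi_G$ is multiplicative over components and unchanged by
subdividing an edge. A loop gives a factor $Q-1$, and a bridge gives $\Phi_G=0$.
\item[(F2)] If $e$ is not a loop, then $\Phi_G=\Phi_{G/e}-\Phi_{G\setminus e}$.
\item[(F3)] Suppose that a connected bridgeless $G$ has a 2-edge-cut. Cut both
edges and join the two loose ends on each side, obtaining $G_1$ and $G_2$. Then
$(Q-1)\Phi_G=\Phi_{G_1}\Phi_{G_2}$.
\end{itemize}

Take $2n$ labelled vertices, each with three labelled half-edges. Every pairing
$P$ of the $6n$ half-edges defines a cubic graph $G_P$. Define the polynomial
\[
M_n(Q)=\sum_P\Phi_{G_P}(Q),\qquad M_0=1 .
\]

\begin{lemma}\label{lemma.wick}
Let $Q\ge2$ be an integer, and let $\xi$ be a standard Gaussian vector in the
hyperplane $\xi_1+\dots+\xi_Q=0$ of $\R^Q$. Then
$\mathbb E\,(\xi_1^3+\dots+\xi_Q^3)^{2n}=Q^{-n}M_n(Q)$.
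\end{lemma}

\begin{proof}
We have $\mathbb E\,\xi_i\xi_j=\delta_{ij}-1/Q$. By Wick's formula the moment is
\[
\sum_P\ \sum_{\sigma\colon V\to\{1,\dots,Q\}}\ \prod_{uv\in E(G_P)}
\Bigl(\delta_{\sigma(u)\sigma(v)}-\frac1Q\Bigr)
=\sum_P\ \sum_{A\subseteq E(G_P)}\Bigl(-\frac1Q\Bigr)^{3n-|A|}Q^{k(A)} .
\]
Compare with \eqref{eq.def}, where $|V|=2n$ and $|E|=3n$.
\end{proof}

\section{The sum over all cubic graphs}\label{sec.airy}

This section proves the following result.

\begin{theorem}\label{theo.sign}
Let $Q\in(2,Q_*)$ be a non-integer. For all large $n$,
\[
(-1)^{n+1}\sin(\pi Q)\,M_n(Q)>0 .
\]
Hence some bridgeless cubic graph $G$ has $\Phi_G(Q)<0$.
\end{theorem}

Throughout the section $Q>2$ is real, and constants may depend on $Q$.

\subsection{The Airy function}

Write $\zeta(z)=\frac23z^{3/2}$ and $\omega=e^{2\pi i/3}$. The Airy function is
entire and has the following classical properties \cite[Chapter~9]{DLMF}.
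\begin{itemize}
\item[(A1)] $\Ai(z)=\frac1{2\pi i}\int e^{w^3/3-zw}\,dw$, taken upwards along any
vertical line in $\Re w>0$.
\item[(A2)] $\Ai$ is real and bounded on $\R$, and positive on $[0,\infty)$. All its
zeros are real and simple. The two largest are $z_1\approx-2.34$ and
$z_2\approx-4.09$.
\item[(A3)] $\Ai(z)=e^{-\zeta(z)}U(z)/(2\sqrt\pi\,z^{1/4})$, where $U$ has an
asymptotic expansion $1+\sum_{k\ge1}u_kz^{-3k/2}$ as $z\to\infty$, uniformly in
$|\arg z|\le2\pi/3$. In particular $|\Ai(z)|\le Ce^{-\Re\zeta(z)}$ in this sector.
\item[(A4)] $\Ai(z)+\omega\Ai(\omega z)+\bar\omega\Ai(\bar\omega z)=0$.
\end{itemize}
By (A2), there is a branch of $\log\Ai$ in the upper half-plane that is real on
the positive axis. It defines $\Ai(z)^Q$, which is holomorphic for $\Im z>0$ and
continuous for $\Im z\ge0$. Putting $w=c+ix$ in (A1) gives, for $\Re c>0$,
\begin{equation}\label{eq.fourier}
e^{cz-c^3/3}\Ai(z)=\frac1{2\pi}\int_\R e^{-cx^2-ix^3/3}\,e^{-i(z-c^2)x}\,dx .
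\end{equation}

\subsection{A generating function}

For $t\neq0$ with $0\le\arg t\le\pi$, let $c=t^{1/3}$, so that
$0\le\arg c\le\pi/3$. Define
\begin{equation}\label{eq.F}
F(t)=\sqrt Q\,(4\pi c)^{(Q-1)/2}\,e^{-Qt/3}\int_\R e^{Qcz}\Ai(z)^Q\,dz .
\end{equation}

\begin{lemma}\label{lemma.bounded}
$F$ is holomorphic for $\Im t>0$, continuous up to $\R\setminus\{0\}$, and bounded.
\end{lemma}

\begin{proof}
Integration by parts shows that \eqref{eq.fourier} decays faster than any power of
$|\Re z|$, uniformly for bounded $\Im z$ and locally uniformly in $c$. This gives
the first two claims. It also lets us move the contour in \eqref{eq.F} to the line
$z=c^2+y$, $y\in\R$, which lies in $\Im z\ge0$. On this line \eqref{eq.fourier} is
the Fourier transform $\varphi(y)$ of a function of modulus $e^{-x^2\Re c}$, and
$\Re c\ge|c|/2$. Hence $\sup|\varphi|\le C|c|^{-1/2}$ and, by Plancherel's theorem,
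$\int|\varphi|^2\le C|c|^{-1/2}$. Thus $\int|\varphi|^Q\le C|c|^{-(Q-1)/2}$.
\end{proof}

\begin{lemma}\label{lemma.expansion}
As $t\to\infty$ with $0\le\arg t\le\pi/4$, we have the asymptotic expansion
\begin{equation}\label{eq.expansion}
F(t)\sim\sum_{n\ge0}\frac{(-1)^nM_n(Q)}{(2n)!\,(72Q)^n}\;t^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that there is an expansion whose coefficients are Laurent
polynomials in $Q$. The negative half-axis contributes an exponentially small
amount to \eqref{eq.F}, since $\Ai$ is bounded there. By (A3) we may rotate the
positive half-axis to the ray $z=c^2(1+s)^2$, $s\ge-1$, on which
\[
cz-\zeta(z)-t/3=-t\,(s^2+\tfrac23s^3),\qquad s^2+\tfrac23s^3\ge s^2/3 .
\]
Thus, up to an exponentially small error,
\[
F(t)=\sqrt{\frac{Qt}{\pi}}\int_{-1/2}^{1/2}e^{-Qt(s^2+2s^3/3)}\,(1+s)^{1-Q/2}\,
U\bigl(c^2(1+s)^2\bigr)^Q\,ds .
\]
Laplace's method gives $F(t)\sim\sum f_n(Q)t^{-n}$. To compute $f_n$, one expands
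$e^{-2Qts^3/3}$, $(1+s)^{1-Q/2}$ and $\bigl(1+\sum u_kt^{-k}(1+s)^{-3k}\bigr)^Q$,
discards the odd powers of $s$, and replaces $s^{2j}$ by $(2j-1)!!\,(2Qt)^{-j}$.
Finitely many terms contribute to each order. So $f_n$ is a Laurent polynomial in
$Q$, and it suffices to identify it at integers $Q\ge3$.

For such $Q$, take $t>0$. By \eqref{eq.fourier} and the convolution theorem,
\[
e^{-Qt/3}\int_\R e^{Qcz}\Ai(z)^Q\,dz=(2\pi)^{1-Q}\int_{\R^{Q-1}}
e^{-c\sum x_j^2-i\sum x_j^3/3}\,dx_1\cdots dx_{Q-1},
\]
where the sums run over $1\le j\le Q$ and $x_Q=-x_1-\dots-x_{Q-1}$. Without the
cubic term, the right side would be $Q^{-1/2}(4\pi c)^{-(Q-1)/2}$. The substitution
$x=\xi/\sqrt{2c}$ therefore gives
\[
F(t)=\mathbb E\exp\Bigl(-\frac{i}{\sqrt{72t}}\sum_j\xi_j^3\Bigr).
\]
The odd moments of $\sum\xi_j^3$ vanish, so Taylor's theorem and
Lemma~\ref{lemma.wick} give \eqref{eq.expansion}.
\end{proof}

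\subsection{The sign of the coefficients}

For real $t\ne0$ put $v(t)=\Im F(t)$. Let
\[
\kappa=\frac{Q^2}{(Q-2)^2}-1 .
\]
Since $Q>2$, we have $\kappa>1$ exactly when $Q<Q_*$. The next two lemmas show that
$v$ then decays more slowly on the positive axis than on the negative axis.

\begin{lemma}\label{lemma.plus}
If $Q$ is not an integer, then $v(t)=\sin(\pi Q)\,e^{-Qt/3+o(t)}$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Here $c>0$. Our branch of $\log\Ai$ has imaginary part $0$ on $(z_1,\infty)$ and
$\pi$ on $(z_2,z_1)$. So the integral in \eqref{eq.F} has imaginary part
\[
\sin(\pi Q)\int_{z_2}^{z_1}e^{Qcz}|\Ai(z)|^Q\,dz+O(e^{Qcz_2}).
\]
As $z_2<-3<z_1$, the integral displayed lies between positive multiples of
$e^{-3Qc}$ and of $1$, and dominates the error term. Finally, $c=o(t)$.
\end{proof}

\begin{lemma}\label{lemma.minus}
We have $|v(-t)|\le e^{-\kappa Qt/3+o(t)}$ as $t\to+\infty$.
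\end{lemma}

This follows from a shift of contour, carried out in Appendix~\ref{sec.app}.

\begin{proof}[Proof of Theorem~\ref{theo.sign}]
By Lemma~\ref{lemma.bounded}, $\Im F$ is a bounded harmonic function, so it is the
Poisson integral of $v$. As $v$ decays exponentially, this gives
\[
F(t)=\text{const}+\frac1\pi\int_\R\frac{v(s)}{s-t}\,ds\qquad(\Im t>0).
\]
Insert the identity
\[
\frac1{s-t}=-\sum_{n=1}^N\frac{s^{n-1}}{t^n}+\frac{s^N}{t^N(s-t)},
\]
and let $t\to\infty$ along $\arg t=\pi/4$, where $|s-t|\ge|t|/\sqrt2$. Comparison
with \eqref{eq.expansion} yields the exact formula
\begin{equation}\label{eq.moment}
M_n(Q)=(-1)^{n+1}\,\frac{(2n)!\,(72Q)^n}{\pi}\int_\R s^{n-1}v(s)\,ds
\qquad(n\ge1).
\end{equation}
Choose $Q/3<\alpha<\beta<\kappa Q/3$. By Lemmas~\ref{lemma.plus}
and~\ref{lemma.minus}, there is an $s_0>0$ such that
$v(s)/\sin\pi Q\ge e^{-\alpha s}$ and $|v(-s)|\le e^{-\beta s}$ for $s\ge s_0$.
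Since $v$ is bounded,
\[
\frac1{\sin\pi Q}\int_\R s^{n-1}v(s)\,ds\ \ge\
(n-1)!\,\bigl(\alpha^{-n}-C\beta^{-n}\bigr)-Cs_0^{\,n},
\]
and this is positive for large $n$. Thus $M_n(Q)$ has the stated sign. For one
parity of $n$ it is negative, so some $\Phi_{G_P}(Q)$ is negative. That graph is
bridgeless by (F1).
\end{proof}

\noindent{\bf Remark.}
For large $n$, the sum $M_n(Q)$ is negative at a given $Q\in(4,5)$ when $n$ is even,
and at a given $Q\in(5,6)$ when $n$ is odd. This is the parity pattern seen in
Theorem~\ref{theo.JS}(a). At integer $Q$, the function $v$ vanishes on the positive
axis, and the alternating contribution to \eqref{eq.moment} disappears. The
argument therefore says nothing about Tutte's conjecture.

\section{Transfer matrices for strips of width two}\label{sec.strips}

Fix a compact interval $K\subset(4,\infty)$, and let $Q$ range over $K$.

\subsection{Eigenvalues}

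A \emph{strip} is a piece of graph with an upper and a lower loose end on the left,
and likewise on the right. Strips are multiplied by concatenation. We identify two
linear combinations of strips if they give the same flow polynomial however they
are completed to a graph. A closed curve without vertices counts as a loop. We need
four strips, and one operation $S$, which adds an edge bypassing a strip:
\begin{center}
\begin{tikzpicture}[thick,scale=0.9]
\draw (0,0)--(1.4,0) (0,1)--(1.4,1);
\node at (0.7,-0.6) {$\sI$};
\begin{scope}[xshift=2.6cm]
\draw (0,0) arc (-90:90:0.5);
\draw (1.4,1) arc (90:270:0.5);
\node at (0.7,-0.6) {$\sE$};
\end{scope}
\begin{scope}[xshift=5.2cm]
\draw (0,0)--(0.4,0.5)--(0,1) (0.4,0.5)--(1,0.5) (1.4,0)--(1,0.5)--(1.4,1);
\fill (0.4,0.5) circle (2.5pt) (1,0.5) circle (2.5pt);
\node at (0.7,-0.6) {$\sY$};
\end{scope}
\begin{scope}[xshift=7.8cm]
\draw (0,0)--(1.4,0) (0,1)--(1.4,1) (0.7,0)--(0.7,1);
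\fill (0.7,0) circle (2.5pt) (0.7,1) circle (2.5pt);
\node at (0.7,-0.6) {$\sR$};
\end{scope}
\begin{scope}[xshift=10.4cm]
\draw (0,0)--(0.8,0) (0,1)--(0.8,1) (1.6,0)--(2.4,0) (1.6,1)--(2.4,1);
\draw (0.8,-0.15) rectangle (1.6,1.15);
\draw (0.4,1) .. controls (0.6,1.7) and (1.8,1.7) .. (2,1);
\fill (0.4,1) circle (2.5pt) (2,1) circle (2.5pt);
\node at (1.2,0.5) {$\sX$};
\node at (1.2,-0.6) {$S(\sX)$};
\end{scope}
\end{tikzpicture}
\end{center}
Contracting the inner edge of $\sR$ or of $\sY$ gives the same strip, so (F2) yields
$\sR+\sI=\sY+\sE$. By (F1) and (F2), inserting a digon in an edge gives a factor
$Q-2$. Hence
\[
\sE^2=(Q-1)\sE,\qquad\sY^2=(Q-2)\sY,\qquad\sE\sY=\sY\sE=0 .
\]
So $\sP_0=\sE/(Q-1)$, $\sP_1=\sY/(Q-2)$ and $\sP_2=\sI-\sP_0-\sP_1$ are orthogonal
idempotents. They are non-zero, since closing them into a ring gives $1$, $Q-1$ and
$Q^2-3Q+1$. If $\sX=\lambda_0\sP_0+\lambda_1\sP_1+\lambda_2\sP_2$, we call
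$(\lambda_0,\lambda_1,\lambda_2)$ the \emph{eigenvalues} of $\sX$. Those of $\sR$ are
$(Q-2,\,Q-3,\,-1)$.

The operation $S$ is linear, and the pictures show that
\begin{equation}\label{eq.S}
S(\sI)=(Q-2)\sI,\qquad S(\sE)=\sY,\qquad S(\sY)=\sR^2 .
\end{equation}
Write $\sX=x\sI+y\sE+z\sY$, where $x=\lambda_2$, $y=(\lambda_0-\lambda_2)/(Q-1)$ and
$z=(\lambda_1-\lambda_2)/(Q-2)$. By \eqref{eq.S}, the eigenvalues of $S(\sX)$ are
\begin{equation}\label{eq.Seig}
\bigl(\,(Q-2)\lambda_1,\ \ (Q-2)(x+y)+(Q-3)^2z,\ \ (Q-2)x+z\,\bigr).
\end{equation}

Call a strip \emph{admissible} if it is built from $\sR$ by products and the
operation $S$, and satisfies $\lambda_0>0$ and $\lambda_1>|\lambda_2|$ on $K$. Its
vertices have degree three, and $\tau_\sX=\log(\lambda_0/\lambda_1)$ is continuous on
$K$. The strip $\sR$ is admissible because $Q>4$. Products of admissible strips are
admissible, and $\tau$ is additive.

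\begin{lemma}\label{lemma.switch}
Let $a<b$ be points of $K$. There is an admissible $\sX$ with $\tau_\sX<0$ for
$Q\le a$ and $\tau_\sX>0$ for $Q\ge b$. There is another with both signs reversed.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the closure of the set of functions $\tau_\sX$ under uniform
convergence on $K$. It is closed under addition. Put
\[
\rho=\tau_\sR=\log\frac{Q-2}{Q-3}>0,\qquad\ell=\log(Q-1)>0 .
\]
Suppose that $\sX$ is admissible and $\tau_\sX>0$ on $K$. By \eqref{eq.Seig}, the
eigenvalues of $S(\sX^L)$ are
\[
\Bigl(\,(Q-2)\lambda_1^L,\ \ \frac{Q-2}{Q-1}\lambda_0^L+O(\lambda_1^L),\ \
O(\lambda_1^L)\,\Bigr).
\]
So this strip is admissible for large $L$, with $\tau=\ell-L\tau_\sX+o(1)$ uniformly.
Multiplying it by $\sX^{L-j}$ shows that $\ell-j\tau_\sX\in\mathcal T$ for $j=0,1,2$.
By approximation, $\ell-jf\in\mathcal T$ for every positive $f\in\mathcal T$.

Taking $f=\rho$ gives $\ell\in\mathcal T$ and $\ell-\rho\in\mathcal T$. Taking
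$f=\ell$ and $j=2$ gives $-\ell\in\mathcal T$, and hence $-\rho\in\mathcal T$. Thus
$\mathcal T$ contains all integer combinations of $\ell$ and $\rho$. Now $\ell/\rho$ is
strictly increasing. Choose a fraction $p/q$, with $q>0$, strictly between its values
at $a$ and $b$, and approximate $\pm(q\ell-p\rho)$.
\end{proof}

\subsection{Substitution along a perfect matching}

\begin{lemma}\label{lemma.subst}
Let $G$ be a bridgeless cubic graph and $\sX$ an admissible strip. Let
$K_-,K_+\subseteq K$ be compact, with $\tau_\sX<0$ and $\Phi_G\ne0$ on $K_-$, and
$\tau_\sX>0$ on $K_+$. Then there is a cubic graph whose flow polynomial has the
sign of $\Phi_G$ on $K_-$ and is positive on $K_+$.
\end{lemma}

\begin{proof}
By Petersen's theorem, the bridgeless cubic graph $G$ has a perfect matching $N$. Put
$n=|N|$. Each edge of $N$, together with its ends, is a copy of $\sY$. Replace every
copy by $\sX^L$, and call the resulting cubic graph $G_L$. Then
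\[
\Phi_{G_L}=\sum_{i\in\{0,1,2\}^n}C_i\,(\lambda_{i_1}\cdots\lambda_{i_n})^L,
\]
where $C_i$ is the continuous function of $Q$ obtained by substituting
$\sP_{i_1},\dots,\sP_{i_n}$ for the copies. On $K_-$ the eigenvalue $\lambda_1$ is
strictly dominant, so uniformly there
\[
\lambda_1^{-nL}\,\Phi_{G_L}\longrightarrow C_{(1,\dots,1)}=(Q-2)^{-n}\,\Phi_G .
\]
On $K_+$ the eigenvalue $\lambda_0$ is strictly dominant, so uniformly there
\[
\lambda_0^{-nL}\,\Phi_{G_L}\longrightarrow C_{(0,\dots,0)}
=(Q-1)^{-n}\,\Phi_{G\setminus N}.
\]
The last function is positive, because $G\setminus N$ is a disjoint union of cycles.
Take $L$ large.
\end{proof}

\section{Real zeros of the flow polynomials}\label{sec.zeros}

\begin{proof}[Proof of Theorem~\ref{theo.2}]
Choose a non-integer $q\in(a,b)$ with $q<Q_*$. Theorem~\ref{theo.sign} gives a cubic
graph whose flow polynomial is negative at $q$. Apply Lemma~\ref{lemma.subst} twice
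in succession, with strips from Lemma~\ref{lemma.switch}: first with
\[
K_-=\{q\},\qquad K_+=K\cap[b,\infty),
\]
and then with
\[
K_-=\{q\}\cup\bigl(K\cap[b,\infty)\bigr),\qquad K_+=K\cap(-\infty,a].
\]
At each stage the flow polynomial is negative at $q$, so the graph is bridgeless. The
final graph $G$ has $\Phi_G>0$ on $K\setminus(a,b)$ and $\Phi_G(q)<0$. It therefore
has a flow root in $(a,b)$.

By (F1) and repeated use of (F3), $\Phi_G$ is, up to a power of $Q-1$, a product of
flow polynomials of 3-edge-connected cubic graphs. One of these graphs, say $H$, has
a flow root in $(a,b)$, and it has none in $K\setminus(a,b)$. It is not the triple
edge, whose roots are $1$ and $2$, so it is simple and 3-connected. Replacing a vertex
of $H$ by a triangle preserves these properties and adds two vertices. It multiplies
the flow polynomial by $Q-3$, since $\sR\sY=(Q-3)\sY$. Repeating this gives every
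larger even order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.1}]
Choose $\delta>0$ with $K=[Q_0-\delta,Q_0+\delta]\subset(4,Q_*)$. Choose
$m_1<m_2<\cdots$ so that, for $m\ge m_j$, the conclusion of Theorem~\ref{theo.2}
holds for both $(Q_0-\delta/j,Q_0)$ and $(Q_0,Q_0+\delta/j)$. For
$m_j\le m<m_{j+1}$, let $H_m$ be the graph belonging to the interval on the side
prescribed by $\epsilon_m$. It has a flow root in that interval, which gives (b). All
its flow roots in $K$ lie in that interval, so $Q_0$ is the only accumulation point in
the interior of $K$, which gives (a).
\end{proof}

\noindent{\bf Remark.}
We do not know whether any real flow root exceeds $Q_*$, or whether real flow roots
are bounded at all.

\appendix
\section{Proof of Lemma~\ref{lemma.minus}}\label{sec.app}

We evaluate $F$ at $-r^3$, where $r>0$ is large, so that $c=re^{i\pi/3}$. The plan is
to make the contour symmetric under conjugation, so that the leading part of the
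integrand cancels in $\Im F$.

Rotate the positive half-axis in \eqref{eq.F} to the ray $\arg z=\pi/3$. This is
allowed by (A3): on large arcs, $-\Re\zeta(z)$ gives exponential decay for
$0\le\arg z\le\pi/4$, while $\Re(cz)$ does so for $\pi/4\le\arg z\le\pi/3$, where
$\Re\zeta\ge0$. Now put $z=\omega x$, so that $cz=-rx$. The contour becomes the
boundary of the sector $\Sigma=\{|\arg x|\le\pi/3\}$. On $\Sigma$ define
\[
B(x)=e^{i\pi/6}\Ai(\omega x),\qquad\log B(x)=i\pi/6+\log\Ai(\omega x).
\]
For any $x_0>0$, we may deform the contour to the boundary $\Gamma$ of
$\Sigma\cap\{\Re x\ge x_0\}$, oriented downwards. Collecting the phases gives
\[
F(-r^3)=i\sqrt Q\,(4\pi r)^{(Q-1)/2}e^{Qr^3/3}\int_\Gamma e^{-Qrx}B(x)^Q\,dx .
\]
Write $g^*(x)=\overline{g(\bar x)}$, and let $D=B^Q-(B^Q)^*$. Conjugation reverses the
orientation of $\Gamma$, so
\begin{equation}\label{eq.vminus}
v(-r^3)=\tfrac12\sqrt Q\,(4\pi r)^{(Q-1)/2}e^{Qr^3/3}\int_\Gamma e^{-Qrx}D(x)\,dx .
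\end{equation}

We claim that
\begin{equation}\label{eq.D}
|D(x)|\le Ce^{(Q-2)\Re\zeta(x)}\qquad(x\in\Sigma).
\end{equation}
Since $D^*=-D$, it suffices to treat $-\pi/3\le\arg x\le0$. There (A3) applies to both
$x$ and $\omega x$, and gives
\begin{equation}\label{eq.logB}
\log B(x)=\zeta(x)-\log\bigl(2\sqrt\pi\,x^{1/4}\bigr)+o(1)\qquad(x\to\infty).
\end{equation}
The identity (A4) reads $B^*=B-i\Ai$. Hence $B^*=B\,(1+\eta)$ for large $|x|$, where
$\eta=O(e^{-2\Re\zeta})$. Fix a large $T$. On the connected region $\Re\zeta\ge T$ we
have $|\eta|<1/2$, and the continuous function
$(\log B)^*-\log B-\Log(1+\eta)$ takes values in $2\pi i\mathbb Z$. By \eqref{eq.logB}
it tends to $0$ along the real axis, so it vanishes. Thus
$D=B^Q\bigl(1-(1+\eta)^Q\bigr)$, which gives \eqref{eq.D} in this region. Where
$0\le\Re\zeta\le T$, the functions $B$ and $\Ai$ are bounded, and hence so are $B^*$
and $D$. This proves the claim.

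On $\Gamma$ we have $\Re\zeta(x)\le\zeta(x_0)$. Indeed $\Re\zeta=0$ on the two rays,
while on the vertical segment
$\partial_y\Re\zeta(x_0+iy)=-\Im\sqrt{x_0+iy}$ has the sign of $-y$. Therefore
\[
\Bigl|\int_\Gamma e^{-Qrx}D(x)\,dx\Bigr|\le C\,(x_0+r^{-1})\,
\exp\Bigl(\tfrac23(Q-2)x_0^{3/2}-Qrx_0\Bigr).
\]
Choose $\sqrt{x_0}=Qr/(Q-2)$. The exponent becomes $-(\kappa+1)Qr^3/3$, and
\eqref{eq.vminus} gives $|v(-r^3)|\le Cr^{(Q+3)/2}e^{-\kappa Qr^3/3}$. \qed

\end{document}
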